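\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fsl}{\mathfrak{sl}_2}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\git}{/\!\!/}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Perf}{Perf}
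\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{The derived category of Seshadri's desingularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the moduli space of semistable bundles of rank 2 and trivial
determinant on a complex curve $X$ of genus $g\ge 3$, and let $S$ be
Seshadri's desingularization of $M$. The noncommutative resolution of $M$
is known to decompose into derived categories of symmetric powers of $X$,
but the derived category of $S$ has remained undetermined. We prove that
$D^b(S)$ contains the noncommutative resolution, and we find the entire
complement. It consists of $g-2$ copies of the derived category of the
Kummer orbifold, $\lfloor (g-2)^2/2\rfloor$ copies of that of the
Jacobian, and explicit exceptional objects. The proof rests on a tilting
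bundle for $S$ over $M$. As applications, we decompose the derived
categories of the desingularizations of Narasimhan--Ramanan and of Kirwan,
and embed the Kummer orbifold category of any smooth plane quartic in the
derived category of a Fano sixfold.
\end{abstract}
\maketitle

\section{Introduction}

Fix a smooth projective complex curve $X$ of genus $g\ge 3$ with Jacobian
$J$, and write $M$ for the moduli space of semistable bundles on $X$ of
rank 2 and trivial determinant. The singular locus of $M$ is the Kummer
variety $J/\pm1$, and the worst singularities occur at the $2^{2g}$ points
of $J[2]$. Two kinds of resolutions of $M$ have been studied.
\begin{enumerate}
\item The smooth projective varieties $S$ of Seshadri \cite{Se}, $S_{NR}$
of Narasimhan and Ramanan \cite{NR1}, and $S_K$ of Kirwan \cite{Ki}. They
are related by blow-ups $S_K\to S_{NR}\to S$ with smooth centers
\cite{KL,CCK}, so $S$ is the smallest of them.
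\item The noncommutative resolution $\bB$ of \v{S}penko and Van den Bergh
\cite{SV1,SV2} and P\u{a}durariu \cite{Pa}. It is a subcategory of the
derived category of the moduli stack.
\end{enumerate}
For a determinant of odd degree the moduli space is smooth, and its
derived category decomposes into those of the symmetric powers $X^{(k)}$.
This was conjectured by Narasimhan and in \cite{BGM}, and proved in
\cite{TT,Te}. For trivial determinant, Sink and Tevelev \cite{ST}
established a decomposition of this kind for $\bB$, which had been
proposed by Belmans \cite{Be}.

As far as we know, the corresponding problem for the varieties in (1) has
remained open, as has the question whether $D^b(S)$ contains $\bB$. The
closest result is \cite{SV3}, where noncommutative resolutions are
embedded in the derived category of the Deligne--Mumford stack produced by
Kirwan's blow-ups, and the complement is decomposed. That stack has an
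additional divisor over each point of $J[2]$, and the result does not say
what survives on $S$. Our main theorem solves the problem in every genus.

\begin{theorem}\label{main}
The category $D^b(S)$ has a semiorthogonal decomposition whose components
are
\begin{enumerate}
\item one copy of the noncommutative resolution $\bB$;
\item $g-2$ copies of $D^b([J/\pm1])$;
\item $\lfloor (g-2)^2/2\rfloor$ copies of $D^b(J)$;
\item $2^{2g}(g-2)(g-3)(g+2)/6$ exceptional objects, supported over $J[2]$.
\end{enumerate}
\end{theorem}

Together with \cite{ST}, this expresses $D^b(S)$ entirely in terms of $X$
(Corollary \ref{full}).

Our second result, on which the first depends, is that $S$ carries a
tilting bundle relative to $M$ (Theorem \ref{tilt}). There is a natural
bundle $W$ of three-dimensional Lie algebras on $S$, generically
isomorphic to $\fsl$. The tilting bundle is the sum of the Schur powers
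of $W$ whose diagrams fit in a $3\times(g-2)$ rectangle. It is modelled
on Kapranov's collection on a Grassmannian \cite{Ka} and on its use for
determinantal varieties in \cite{BLV}.

To prove both results, we describe $S$ locally as the moduli space of
three-dimensional unimodular Lie algebras with $g$ generators. Thus $S$
and the moduli stack of bundles are locally two open substacks of one
linear quotient stack $[Z/GL_3]$. All morphisms between the Schur powers
above can be computed on $[Z/GL_3]$, by Teleman's weight argument
\cite{Tel,HL}. We then replace these bundles, one at a time, by direct
images from the varieties of ideals of $W$, following the inductive
method of \cite{SV1,SV2}. That method does not apply as it stands to
produce $\bB$, and we must also stay inside the rectangle. It turns out
that all but $g-1$ of the bundles can be replaced without leaving the
rectangle. The remaining ones, after a correction by the Casimir element
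of $W$, generate a category containing $\bB$.

In section 2 we recall what is needed about $S$ and construct its local
model. Section 3 reviews the noncommutative resolution. The tilting bundle
is treated in section 4, and the components are constructed in section 5.
In section 6 we prove Theorem \ref{main} and apply it to $S_{NR}$, to
$S_K$ and to curves of genus 3. Throughout the paper we put
$$m=g-2 .$$


\section{Seshadri's desingularization}

Let $\pi:S\to M$ be Seshadri's desingularization and $M^s\subset M$ the
stable locus. Let $\iota:J\to M$ be the finite morphism
$L\mapsto L\oplus L^{-1}$, whose image is the Kummer variety. We use only
the following properties of $S$.

\begin{proposition}[\cite{Se,BS}, {\cite[\S2 and Theorem 5.6]{KL}}]
\label{facts}
The variety $S$ is smooth and projective. Over $M-J[2]$, the morphism
$\pi$ is the blow-up of the Kummer variety, and its exceptional divisor is
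irreducible. The fibers over $J[2]$ have codimension 3 in $S$.
\end{proposition}

Fix $x_0\in X$. Let $R$ be the moduli space of semistable bundles $E$ of
rank 2 and trivial determinant together with an isomorphism
$\pp(E_{x_0})\cong\pp^1$. To construct it, write $M$ as the good quotient
of a smooth subscheme of a Quot scheme by $PGL_n$, and pass to the bundle
of projective frames at $x_0$. An endomorphism of a semistable bundle has
constant rank, so $PGL_n$ acts freely on this frame bundle. The quotient
$R$ is smooth and affine over $M$, and $M=R\git PGL_2$. We put
$$\cM=[R/PGL_2],\qquad p:\cM\to M .$$
Let $\cA_k$ be the vector bundle on $\cM$ given by $\Sym^{2k}\cc^2$. In
particular, $\cA_1$ is the adjoint bundle. The fixed locus in $R$ of the
diagonal torus is $J$.

Put $M_\loc=\fsl^{\,g}\git PGL_2$.

\begin{lemma}\label{luna}
The variety $M$ is covered by \'etale morphisms $M'\to M$, with $M'$
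affine, for which there are an \'etale morphism $M'\to M_\loc$ and an
equivariant isomorphism
$R\times_MM'\cong \fsl^{\,g}\times_{M_\loc}M'$ over $M'$.
\end{lemma}

\begin{proof}
Three kinds of closed orbits occur in $R$. Over $J[2]$ the stabilizer is
$PGL_2$, and the slice is $H^1(\cO_X)\otimes\fsl$. Over the other points
$L\oplus L^{-1}$ the stabilizer is a maximal torus, and the slice is
$H^1(\cO_X)\oplus H^1(L^2)\oplus H^1(L^{-2})$, with summands of dimensions
$g,g-1,g-1$. Over $M^s$ the stabilizer is trivial. The same stabilizers
and slices occur in $\fsl^{\,g}$ at the origin, at a nonzero tuple of
diagonal matrices, and at a tuple generating $\fsl$. Now apply Luna's
theorem \cite{Lu} to both varieties.
\end{proof}

We call such an $M'$ a \emph{chart}. In a chart, the points over $J[2]$
are those over the origin of $M_\loc$.

We next construct a model of $S$ over $M_\loc$. It is a Lie algebra
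version of the construction of Seshadri and Nori \cite{Se} by
specializations of the matrix algebra; compare the conic bundle of
\cite{Ba}. Let $W$ be a vector space of dimension 3, and put
$$G=GL(W),\qquad \delta=\det W,\qquad Q=\Sym^2W\otimes\delta^{-1},\qquad
Z=Q\oplus W^{g}.$$
A point of $Z$ is written $(q,\phi_1,\dots,\phi_g)$. We use the same
symbol for a representation $E$ and for the associated bundle on a
quotient stack. Thus $\phi_i$ is a section of $W$ on $[Z/G]$, and $\det q$
is a section of $\delta^{-1}$. Let $D$ be the prime divisor $\det q=0$.

Since $\bigwedge^2W=W^\vee\otimes\delta$, an element $q\in Q$ defines a
bracket on $W$. In a basis diagonalizing $q$ it reads
$$[e_2,e_3]=q_1e_1,\qquad [e_3,e_1]=q_2e_2,\qquad [e_1,e_2]=q_3e_3 .$$
This is a Lie bracket for which every $\ad w$ has trace zero. The Lie
algebra is $\fsl$ exactly when $\det q\ne0$. As
$\operatorname{Aut}\fsl=PGL_2$, we get
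\begin{equation}\label{open}
[(Z-D)/G]=[\fsl^{\,g}/PGL_2].
\end{equation}

Let $\kappa$ be the Killing form. By the first fundamental theorem for
$SO_3$ \cite{We}, the invariants of $\fsl^{\,g}$ are generated by the
$\kappa(\phi_i,\phi_j)$ and $\kappa([\phi_i,\phi_j],\phi_k)$. The module
of equivariant maps $\fsl^{\,g}\to\fsl$ is generated by the $\phi_i$ and
$[\phi_i,\phi_j]$. All of these are polynomial on $Z$. Hence
\begin{equation}\label{inv}
Z\git G=M_\loc,\qquad
(W\otimes\cc[Z])^G=(\fsl\otimes\cc[\fsl^{\,g}])^{PGL_2}.
\end{equation}

Let $Z^s\subset Z$ be the open set where the $\phi_i$ generate the Lie
algebra $W$. For $0\ne\xi\in W^\vee$, the plane $\ker\xi$ is a subalgebra
if and only if $q(\xi,\xi)=0$. A quadratic form in two variables has a
nontrivial zero, so every proper subalgebra lies in such a plane.
Therefore
\begin{equation}\label{unstable}
Z-Z^s=\{(q,\phi)\mid \xi(\phi_1)=\dots=\xi(\phi_g)=q(\xi,\xi)=0
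\text{ for some }\xi\neq0\}.
\end{equation}

\begin{lemma}\label{git}
The quotient $S_\loc=Z^s/G$ is a smooth variety, projective and birational
over $M_\loc$, and $\delta=\cO(-D)$ is ample on it.
\end{lemma}

\begin{proof}
At a point of $Z^s$, some three of the vectors $\phi_i,[\phi_i,\phi_j]$
form a basis of $W$. Their exterior product is a section of $\delta$ not
vanishing at that point, and $G$ acts freely on the locus where it is
nonzero.

At a point of \eqref{unstable}, consider the cocharacter of weight $0$ on
$\ker\xi$ and of weight $-1$ on a complement. The point has a limit under
it, while $\delta$ has weight $-1$. So all sections of positive powers of
$\delta$ vanish there. Thus $Z^s$ is the semistable locus for $\delta$,
and $S_\loc$ is the corresponding GIT quotient. It is birational to
$M_\loc$ by \eqref{open}.
\end{proof}

\begin{proposition}\label{model}
For every chart $M'$ there is an isomorphism
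$$S\times_MM'\cong S_\loc\times_{M_\loc}M'$$
over $M'$. It identifies the sheaf of Lie algebras
$(\pi^*p_*\cA_1)/\mathrm{torsion}$ with $W$.
\end{proposition}

\begin{proof}
First work over the open subset $\kappa(\phi_1,\phi_1)\neq0$ of $M_\loc$,
and pass to the \'etale double cover on which a nonzero eigenvalue
$\alpha$ of $\ad\phi_1$ is chosen. Then $W$ has a basis $\phi_1,e,f$,
unique up to scaling $e$ and $f$, such that
$$[\phi_1,e]=\alpha e,\qquad [\phi_1,f]=-\alpha f,\qquad
[e,f]=\tau\phi_1 .$$
Write $\phi_i=a_i\phi_1+b_ie+c_if$ for $i\ge2$. The invariants are
generated by $\alpha^{\pm1}$, the $a_i$ and the $\tau b_ic_j$. The set
$Z^s$ is given by $b\ne0$ and $c\ne0$, and $D$ is given by $\tau=0$. So
here $M_\loc$ is the product of a smooth variety with the cone over
$\pp^{g-2}\times\pp^{g-2}$. Moreover $S_\loc$ is obtained by blowing up
the vertex, with exceptional divisor $D$.

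On $M$ or $M_\loc$, let $\cI^{(n)}$ be the $n$-th symbolic power of the
ideal of the singular locus. The description above shows that the direct
image of $\cO(-nD)$ on $M_\loc$ is $\cI^{(n)}$. Hence
$S_\loc=\Proj\bigoplus_n\cI^{(n)}$ by Lemma \ref{git}.

By Proposition \ref{facts}, $\pi$ contracts exactly one prime divisor
$D_S$, and $\pi_*\cO(-nD_S)=\cI^{(n)}$. Since $M$ is locally factorial
\cite{DN}, an ample divisor on $S$ differs from a pull-back by a multiple
of $D_S$. This multiple is negative, as one sees over the general point of
the Kummer variety. So $-D_S$ is $\pi$-ample and
$S=\Proj\bigoplus_n\cI^{(n)}$. Symbolic powers commute with \'etale base
change, which gives the isomorphism.

By \eqref{inv}, the pull-back of $p_*\cA_1$ maps to $W$, compatibly with
the brackets. This map is generically an isomorphism. It is surjective,
because the $\phi_i$ and $[\phi_i,\phi_j]$ span $W$ on $Z^s$. Its kernel
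is therefore the torsion subsheaf.
\end{proof}

From now on we also write $W$ for the rank 3 bundle
$(\pi^*p_*\cA_1)/\mathrm{torsion}$ on $S$. Its bracket is given by a
section $q$ of $\Sym^2W\otimes\delta^{-1}$, where $\delta=\det W$, and we
write $D$ for $D_S$. Any construction in terms of the pair $(W,q)$ makes
sense both on $S$ and on $[Z/G]$, and the two versions agree in every
chart.


\section{The noncommutative resolution}

We begin with two standard lemmas; see \cite{Tel,HL,SV2}.

\begin{lemma}\label{weight}
Let $H$ be a linear algebraic group with Levi subgroup $H_0$, and let
$\fn$ be the Lie algebra of its unipotent radical. Let $\lambda$ be a
central cocharacter of $H_0$, and $E$ a rational $H$-module.
\begin{enumerate}
\item If the weights of $\lambda$ are $\ge0$ on $\fn$ and $<0$ on $E$,
then $H^*(H,E)=0$.
\item If they are $>0$ on $\fn$ and $\le0$ on $E$, then
$H^*(H,E)=(E^\lambda)^{H_0}$, placed in degree $0$.
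\end{enumerate}
\end{lemma}

\begin{proof}
The cohomology is computed by the complex
$(\bigwedge^\bullet\fn^\vee\otimes E)^{H_0}$.
\end{proof}

Let $f$ be one of the morphisms $\pi:S\to M$ and $p:\cM\to M$. For
complexes $A,B$ on the source of $f$, put
$$\cH(A,B)=Rf_*R\cHom(A,B).$$
The subcategory \emph{generated} by some objects is the smallest
triangulated subcategory which contains them and is closed under direct
summands. Let $\Loc(T_1,\dots,T_r)$ be the category of bounded coherent
complexes which, \'etale locally on $M$, lie in the subcategory generated
by the $T_i$.

\begin{lemma}\label{glue}
Suppose that $\cH(T_i,T_j)=0$ for $i>j$, and that each
$\Lambda_i=\cH(T_i,T_i)$ is concentrated in degree $0$. Then
$\Loc(T_i)\simeq\Perf(M,\Lambda_i)$, and there is a semiorthogonal
decomposition
$$\Loc(T_1,\dots,T_r)=\langle \Loc(T_1),\dots,\Loc(T_r)\rangle .$$
\end{lemma}

\begin{proof}
Work first with quasi-coherent complexes. The functor $\cH(T_i,-)$ to
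complexes of $\Lambda_i$-modules has the left adjoint
$-\otimes^L_{\Lambda_i}T_i$. Both functors commute with direct sums and
with \'etale base change on $M$. The unit is an isomorphism on
$\Lambda_i$, hence on all objects. So the left adjoint is fully faithful,
and it identifies $\Perf(M,\Lambda_i)$ with $\Loc(T_i)$. The images for
different $i$ are semiorthogonal by hypothesis.

Given $B$, take the cone of the counit for $T_r$, then the cone of the
counit for $T_{r-1}$, and so on. We obtain a functorial filtration of $B$
with pieces $B_i\otimes^L_{\Lambda_i}T_i$ and a remainder. The conditions
that all $B_i$ be perfect and that the remainder vanish are local on $M$.
They are preserved by cones and summands, and they hold for $B=T_j$. So
they hold on $\Loc(T_1,\dots,T_r)$.
\end{proof}

Define
$$\bB_k=\Loc(\cA_0\oplus\dots\oplus\cA_k)\subset D^b(\cM).$$
As $p_*$ is exact, $\bB_k$ is the category of perfect complexes over the
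sheaf of algebras $p_*\mathcal{E}nd(\cA_0\oplus\dots\oplus\cA_k)$. The
noncommutative resolution of $M$ \cite{SV1,SV2,Pa} is
$$\bB=\bB_{\lfloor (g-1)/2\rfloor}.$$

\begin{theorem}[\cite{ST}]\label{st}
The category $\bB$ has a semiorthogonal decomposition into four copies of
$D^b(X^{(2k)})$ for each $k$ with $0\le 2k<g-1$ and, if $g$ is odd, two
copies of $D^b(X^{(g-1)})$.
\end{theorem}

This theorem is used only in the applications. The larger categories
$\bB_k$ are described by a special case of \cite{SV2}, whose short proof
we include.

\begin{lemma}\label{larger}
If $2k\ge g$, then $\bB_k=\langle D^b(J),\bB_{k-1}\rangle$.
\end{lemma}

\begin{proof}
Let $H\subset PGL_2$ be the upper triangular subgroup, with Lie algebra
$\mathfrak b$, and let $\lambda$ be a diagonal cocharacter which is
positive on $\fn$. Let $R^+\subset R$ be the closed subvariety of points
having a limit under $\lambda$. It retracts to the fixed locus $J$. Take
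the character of $H$ which gives $\cO(2k)$ on $PGL_2/H=\pp^1$, and let
$C$ be its derived direct image under $[R^+/H]\to\cM$.

In a chart $R^+$ becomes $\mathfrak b^g$. So $C$ is the direct image of
$\cO(2k)$ from the zero locus of a regular section of $\cO(2)^g$ on
$\fsl^{\,g}\times\pp^1$. The Koszul complex consists of sums of the
$\cO(2k-2i)$ with $0\le i\le g$. The term $i=0$ gives $\cA_k$. The others
give shifts of $\cA_{k-i}$ or of $\cA_{i-k-1}$, and $g-k-1<k$. Hence the
cone of $\cA_k\to C$ lies in $\bB_{k-1}$.

Lemma \ref{weight} gives $\cH(\cA_l,C)=0$ for $l<k$, and
$\cH(\cA_k,C)=\iota_*\cO_J$. Thus the natural map of algebras
$\iota_*\cO_J\to\cH(C,C)$ is an isomorphism, and Lemma \ref{glue} applies.
\end{proof}


\section{A tilting bundle}

Let $U_1\subset U\subset W$ be the tautological subbundles on the flag
variety of $W$, and put
$$\ell_1=W/U,\qquad \ell_2=U/U_1,\qquad \ell_3=U_1 .$$
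For $\mu=(a,b,c)$ with $a\ge b\ge c$, the cohomology of
$\ell_1^a\ell_2^b\ell_3^c$ is the Schur power $\Sigma^\mu W$. For arbitrary
integers $x,y,z$, we denote by
$$[x,y,z]$$
the cohomology of $\ell_1^{x-2}\ell_2^{y-1}\ell_3^{z}$. By Bott's theorem
it vanishes if two of $x,y,z$ coincide, and permuting them changes it only
by a shift. Put
$$\Omega=\{(a,b,c)\in\zz^3\mid m\ge a\ge b\ge c\ge0\}.$$
Let $\cK\subset D^b([Z/G])$ be the subcategory generated by the
$\Sigma^\mu W$ with $\mu\in\Omega$. Equivalently, $\cK$ is generated by
the $[x,y,z]$ with $0\le x,y,z\le g$.

\begin{theorem}\label{tilt}
Restriction $\cK\to D^b(S_\loc)$ is an equivalence. The bundle
$T=\bigoplus_{\mu\in\Omega}\Sigma^\mu W$ on $S$ is tilting relative to
$M$, that is, $\cH(T,T)$ is concentrated in degree $0$ and
$\Loc(T)=D^b(S)$.
\end{theorem}

We prove the vanishing and the generation separately.

\begin{lemma}\label{vanish}
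Let $E$ be a representation of $G$ all of whose weights have entries
$\ge -m$. Then $R\Gamma([Z/G],E)\to R\Gamma(S_\loc,E)$ is an isomorphism.
\end{lemma}

\begin{proof}
For $r=1,2,3$, let $Z_r\subset Z-Z^s$ be the locus where the span $W'$ of
the $\phi_i$ has codimension $r$. By \eqref{unstable}, the condition on
$q$ is that it lie in $Q_r$, where
$$Q_2=Q_3=Q,\qquad
Q_1=\ker\big(Q\to\Sym^2(W/W')\otimes\delta^{-1}\big).$$
So $Z_r$ is smooth. Let $\cN$ be its normal bundle. On the complement of
the deeper strata, the local cohomology of $\cO$ along $Z_r$ has, up to
shift, an exhaustive filtration with quotients $\det\cN\otimes\Sym^i\cN$.
It is therefore enough to show that
\begin{equation}\label{stratum}
R\Gamma([Z_r/G],\,E\otimes\det\cN\otimes\Sym^i\cN)=0\qquad(i\ge0).
\end{equation}

The surjection $\phi:\cc^g\to W'$ defines a morphism from $[Z_r/G]$ to a
Grassmannian. It is locally trivial with fiber $[Q_r/H]$, where
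$$H=GL(W/W')\ltimes\Hom(W/W',W')$$
is the subgroup fixing $W'$ pointwise. Let $\lambda$ have weight $0$ on
$W'$ and $-1$ on a complement. It has weight $1$ on $\fn$. Its weights on
$Q$ are among $r,r-1,r-2$, and those on $Q_r$ are nonnegative. So its
weights on $\cc[Q_r]$ are $\le0$.

For $r\ge2$ we have $\cN=\Hom(\ker\phi,W/W')$, of rank $r(m+r-1)$. For
$r=1$, the bundle $\cN$ has the additional factor $Q/Q_1$ and has rank
$m+1$. In each case all weights on $\cN$ equal $-1$, and the rank of $\cN$
exceeds $rm$. The weights on $E$ are at most $rm$. Now Lemma
\ref{weight}(1) shows that the derived direct image on the Grassmannian
vanishes, which gives \eqref{stratum}.
\end{proof}

\begin{lemma}\label{generate}
The subcategory $\cK'\subset D^b(S_\loc)$ generated by the $\Sigma^\mu W$,
$\mu\in\Omega$, contains $\delta^n$ for all $n\in\zz$.
\end{lemma}

\begin{proof}
We use two exact Koszul complexes on the flag bundle of $W$ over $S_\loc$.
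By \eqref{unstable}, the images of $\phi$ and $q$ give a nowhere vanishing
section of
$$\ell_1^{\oplus g}\oplus\ell_1\ell_2^{-1}\ell_3^{-1}.$$
Hence $[g+1,y,z]$ lies in the subcategory generated by
$$[g+1-i,y,z]\quad(1\le i\le g),\qquad
[g-i,y+1,z+1]\quad(0\le i\le g).$$
It follows that $[g+1,y,z]\in\cK'$ whenever $0\le y,z\le g-1$.

On $Z^s$ the $\phi_i$ span at least a plane. So they also give a nowhere
vanishing section of $(W/U_1)^{\oplus g}$. Hence, for $0\le z\le g-1$, the
object $[g+1,g,z]$ lies in the subcategory generated by
$$[g+1-i,g-j,z]\qquad(0\le i,j\le g,\ (i,j)\ne(0,0)).$$
These objects belong to $\cK'$, by definition if $i>0$ and by the first
step if $i=0$.

Thus $\cK'$ contains every $[x,y,z]$ with $0\le x,y,z\le g+1$, and so
$\cK'\otimes\delta\subset\cK'$. The dual of $\cK'$ is
$\cK'\otimes\delta^{-m}$. Dualizing the inclusion gives
$\cK'\otimes\delta^{-1}\subset\cK'$. Since $\cO\in\cK'$, the lemma follows.
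\end{proof}

\begin{proof}[Proof of Theorem \ref{tilt}]
Lemma \ref{vanish} applies to $\Hom(\Sigma^\mu W,\Sigma^{\mu'}W)$ for
$\mu,\mu'\in\Omega$. So restriction is fully faithful on $\cK$. There are
no higher extensions between these bundles, because $Z$ is affine and $G$
is reductive. The powers of the ample bundle $\delta$ generate
$D^b(S_\loc)$, and they continue to generate after base change to a chart.
We conclude by Lemma \ref{generate} and Proposition \ref{model}.
\end{proof}


\section{Construction of the components}

In this section we construct a semiorthogonal sequence of generators of
$\cK$. Morphisms are computed on $[Z/G]$ unless another stack is
indicated. For $\mu=(a,b,c)$ put $w(\mu)=b+c$, and let
$$\Omega'=\{(a,b,c)\in\Omega\mid b<m\}.$$

\subsection{Ideals of dimension two}
Let $\hat Z$ be the variety of triples $(q,\phi,U)$, where $U\subset W$ is
a plane with $q\in\Sym^2U\otimes\delta^{-1}$. This condition says that
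$U\supset[W,W]$. Let $j:\hat Z\to Z$ be the projection. It is the usual
resolution of the symmetric determinantal hypersurface $D$. As $D$ has
rational singularities,
\begin{equation}\label{rational}
Rj_*\cO_{\hat Z}=\cO_D .
\end{equation}

Fix a plane $U$. Let $H\subset G$ be its stabilizer, and let
$H_0=GL(W/U)\times GL(U)$. Then $[\hat Z/G]=[Z^+/H]$, and there is a
smooth morphism $h:[Z^+/H]\to[Y/H_0]$, where
$$Z^+=(\Sym^2U\otimes\delta^{-1})\oplus W^g,\qquad
Y=(\Sym^2U\otimes\delta^{-1})\oplus\ell_1^{\oplus g}.$$
Define
$$\Phi=Rj_*h^*,\qquad \bar E_\mu=\ell_1^a\otimes\Sigma^{(b,c)}U,\qquad
E_\mu=\Phi(\bar E_\mu).$$
The $H$-module $\bar E_\mu$ is a quotient of $\Sigma^\mu W$, so there is a
natural morphism $\Sigma^\mu W\to E_\mu$.

\begin{lemma}\label{koszul}
For $\mu\in\Omega'$, the cone of $\Sigma^\mu W\to E_\mu$ lies in the
subcategory generated by the $\Sigma^{\mu'}W$ with $\mu'\in\Omega$ and
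$w(\mu')>w(\mu)$. In particular $E_\mu\in\cK$.
\end{lemma}

\begin{proof}
The variety $\hat Z$ is the zero locus of a regular section of
$(\Sym^2W/\Sym^2U)\otimes\delta^{-1}$. On the flag variety, the dual of
this bundle is filtered by the line bundles of weights
$$(-1,1,1),\qquad(0,1,0),\qquad(0,0,1).$$
Put $(x,y,z)=(a+2,b+1,c)$, so that $g\ge x>y>z\ge0$ and $y\le g-2$. By the
Koszul complex, the cone lies in the subcategory generated by objects
$[x',y',z']$. Here $(x',y',z')$ is obtained by adding to $(x,y,z)$ a
nonempty subset of the three weights.

We have $x-1\le x'\le x$, $y\le y'\le y+2$ and $z\le z'\le z+2$. So all
three entries lie between $0$ and $g$. Moreover
$$y'+z'>y+z,\qquad x'+z'\ge x+z>y+z,\qquad x'+y'\ge x+y>y+z .$$
Thus the two smallest of $x',y',z'$ have sum greater than $y+z$. If
$[x',y',z']$ is a shift of $\Sigma^{\mu'}W$, this says that
$w(\mu')>w(\mu)$.
\end{proof}

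\begin{lemma}\label{first}
Let $\mu,\mu'\in\Omega'$. If $w(\mu)>w(\mu')$, then
$\RHom(E_\mu,E_{\mu'})=0$. If $w(\mu)=w(\mu')$, then $\Phi$ induces an
isomorphism
$$\RHom_{[Y/H_0]}(\bar E_\mu,\bar E_{\mu'})\cong\RHom(E_\mu,E_{\mu'}).$$
\end{lemma}

\begin{proof}
For any $\mu\in\Omega$, adjunction gives
$$\RHom(\Sigma^\mu W,E_{\mu'})=
H^*\big(H,\Hom(\Sigma^\mu W,\bar E_{\mu'})\otimes\cc[Z^+]\big).$$
Let $\lambda$ have weight $1$ on $U$ and $0$ on $W/U$. It has weight $1$
on $\fn$. Its weights on $\cc[Z^+]$ are $\le 0$, and the part of weight
zero is $\cc[Y]$. Its lowest weight on $\Sigma^\mu W$ is $w(\mu)$, with
weight space $\bar E_\mu$.

By Lemma \ref{weight}, the group above vanishes if $w(\mu)>w(\mu')$. If
$w(\mu)=w(\mu')$, it equals $\RHom_{[Y/H_0]}(\bar E_\mu,\bar E_{\mu'})$.
The identification is given by applying $\Phi$ and composing with
$\Sigma^\mu W\to E_\mu$. For $\mu\in\Omega'$, Lemma \ref{koszul} and the
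vanishing just proved allow us to replace $\Sigma^\mu W$ by $E_\mu$ in
both cases.
\end{proof}

\subsection{Flags of ideals}
Let $\tilde Z$ be the variety of points of $\hat Z$ together with a line
$U_1\subset U$ such that the image of $q$ in $\ell_2^2\otimes\delta^{-1}$
vanishes. This condition says that $U_1$ is an ideal of $W$. Denote the
projections by
$$r:\tilde Z\to\hat Z,\qquad \nu=j\circ r:\tilde Z\to Z .$$
The same equation defines a divisor $\tilde Y\subset Y\times\pp(U)$, and
$r$ is the base change along $h$ of the projection $\bar r:\tilde Y\to Y$.
Both $r$ and $\bar r$ are generically of degree 2.

The Lie algebra $W$ acts on $U_1$ by a character which vanishes on $U$.
This character is a section $t$ of $\ell_1^{-1}$. Up to a constant, $t$ is
the component of $q$ in $\ell_2\ell_3\otimes\delta^{-1}$, and $t^2$ is the
discriminant of the binary form $q$. Let $u_i$ be the image of $\phi_i$ in
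$\ell_1$. We grade $\cc[t,u]=\cc[t,u_1,\dots,u_g]$ by
$$\deg t=-1,\qquad \deg u_i=1,$$
so that a polynomial of degree $n$ is a section of $\ell_1^n$.

For $\mu=(a,b,c)\in\Omega'$ define $P_\mu=\Phi(\bar P_\mu)$, where
$$\bar P_\mu=R\bar r_*(\ell_1^{a-1}\ell_2^c\ell_3^b)\quad\text{if }b>c,
\qquad \bar P_\mu=\bar E_\mu\quad\text{if }b=c .$$
The ideal sheaf of $\tilde Y$ is $\ell_1\ell_2^{-1}\ell_3$. Taking
cohomology along $\pp(U)$, we obtain for $b>c$ an exact triangle
\begin{equation}\label{triangle}
\bar P_\mu\to\bar E_{(a,b,c)}\to\bar E_{(a-1,b-1,c+1)} .
\end{equation}
The last term is zero if $b=c+1$. Otherwise its index lies in $\Omega'$
and has the same value of $w$ as $\mu$. In the same way,
\begin{equation}\label{double}
R\bar r_*\cO=\cO\oplus t\ell_1 .
\end{equation}
This is the algebra obtained by adjoining a square root of the
discriminant.

Put $\epsilon=1$ if $b>c$, and $\epsilon=2$ if $b=c$. Order the pairs
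$(b,c)$ lexicographically by $(b+c,b)$.

\begin{lemma}\label{second}
Let $\mu=(a,b,c)$ and $\mu'=(a',b',c')$ lie in $\Omega'$.
\begin{enumerate}
\item If $(b,c)>(b',c')$, then $\RHom(P_\mu,P_{\mu'})=0$.
\item If $(b,c)=(b',c')$, then multiplication gives an isomorphism
$$\cc[t^\epsilon,u]_{a'-a}\cong\RHom(P_\mu,P_{\mu'}).$$
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{first} and \eqref{triangle}, we may assume that $b+c=b'+c'$
and compute on $[Y/H_0]$. If $b=c$, only case (2) can occur. It holds
because the $GL(U)$-invariants of $\cc[Y]$ form the ring $\cc[t^2,u]$.

Suppose that $b>c$. By adjunction, the relative dualizing sheaf of
$\bar r$ is $\ell_1^{-1}$. Duality gives
$$\RHom_{[Y/H_0]}(\bar P_\mu,\bar E_{\mu'})=
H^*\big(H_1,\ \ell_1^{-a}\ell_2^{-c}\ell_3^{-b}\otimes\bar E_{\mu'}
\otimes\cc[s,t,u]\big).$$
Here $H_1\subset H_0$ is the stabilizer of a line $U_1$, and $s$ is the
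coefficient of $q$ along $\ell_3^2\otimes\delta^{-1}$.

Let $\lambda$ have weight $1$ on $\ell_3$ and $0$ on $\ell_1,\ell_2$. It
has weight $1$ on $\fn$, weight $-1$ on $s$, and weight $0$ on $t$ and the
$u_i$. Its highest weight on $\bar E_{\mu'}$ is $b'$, with weight space
$\ell_1^{a'}\ell_2^{c'}\ell_3^{b'}$. By Lemma \ref{weight}, the group
above is zero if $b'<b$, and is $\cc[t,u]_{a'-a}$ if $b'=b$. By
\eqref{triangle}, the same holds with $\bar P_{\mu'}$ in place of
$\bar E_{\mu'}$.

It remains to see that the multiplication map in (2) is bijective. It is
injective, as one sees over the generic point of $Y$. Both this map and
the isomorphism just obtained commute with scaling $u$. The weight spaces
of that action are finite-dimensional, so the map is also surjective.
\end{proof}

Now fix $0\le c\le b<m$, and define
\begin{align*}
T_{b,c}&=R\nu_*(\ell_1^{m-1}\ell_2^c\ell_3^b),\\
F_{a,b,c}&=\Cone\big(t^\epsilon:P_{(a+\epsilon,b,c)}\to P_{(a,b,c)}\big)
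\qquad (b\le a\le m-\epsilon).
\end{align*}
By the definition of $P_\mu$ and by \eqref{double},
\begin{equation}\label{top}
T_{b,c}=P_{(m,b,c)}\quad(b>c),\qquad
T_{b,b}=P_{(m-1,b,b)}\oplus P_{(m,b,b)} .
\end{equation}

\begin{lemma}\label{third}
The objects
\begin{equation}\label{block}
F_{b,b,c},\ F_{b+1,b,c},\ \dots,\ F_{m-\epsilon,b,c},\ T_{b,c}
\end{equation}
generate the same subcategory as the $P_{(a,b,c)}$ with $b\le a\le m$.
There are no nonzero morphisms, in any degree, from a later object of
\eqref{block} to an earlier one. Each $F_{a,b,c}$ is exceptional.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{top} by descending induction on
$a$. Lemma \ref{second}(2) gives
$$\RHom(P_{(a',b,c)},F_{a,b,c})=\cc[u]_{a-a'} .$$
This is zero for $a'>a$ and is $\cc$ for $a'=a$. The other assertions
follow.
\end{proof}

\subsection{The remaining generators}
The weights in $\Omega-\Omega'$ are $(m,m,m-k)$ for $0\le k\le m$. For
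these $k$, consider the complexes
$$V_k=\big[\Sym^{k-2}W\otimes\delta\xrightarrow{\ q\ }\Sym^kW\big],\qquad
N_k=V_k^\vee\otimes\delta^m .$$
The complex $V_k$ is placed in degrees $-1,0$, and negative symmetric
powers are zero. The terms of $N_k$ are
\begin{equation}\label{terms}
\Sigma^{(m,m,m-k)}W\qquad\text{and, if }k\ge2,\qquad
\Sigma^{(m-1,m-1,m-k+1)}W .
\end{equation}
Thus $N_k\in\cK$. Off $D$ the bundle $\delta$ is trivialized by $\det q$,
and $q$ is a multiple of the Casimir element. So under \eqref{open} both
$V_k$ and $N_k$ become the irreducible representation $\Sym^{2k}\cc^2$.

\begin{lemma}\label{orth}
Let $E$ be a representation of the stabilizer $H$ of $U$, all of whose
weights have last entry less than $m$. Then $\RHom(N_k,Rj_*E)=0$. In
particular $\RHom(N_k,E_\mu)=0$ for $\mu\in\Omega'$.
\end{lemma}

\begin{proof}
We must show that $j^*V_k\otimes E\otimes\delta^{-m}$ has no cohomology on
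$[\hat Z/G]$. On $\hat Z$ we have $q\in\Sym^2U\otimes\delta^{-1}$. So the
complex $j^*V_k$ has a filtration with quotients
$$\big[\Sym^{i-2}U\otimes\delta\xrightarrow{\ q\ }\Sym^iU\big]\otimes
\ell_1^{k-i}\qquad(0\le i\le k).$$
For $i\ge1$ the complex in brackets is $Rr_*\ell_2^i$, by the equation of
$\tilde Z$. For $i=0$ it is a direct summand of $Rr_*\cO$. It is therefore
enough to show that
$\ell_1^{k-i}\ell_2^i\otimes E\otimes\delta^{-m}$ has no cohomology on
$[\tilde Z/G]$.

This stack is the quotient of the vector space
$(U_1U\otimes\delta^{-1})\oplus W^g$ by the Borel subgroup fixing the flag
$U_1\subset U$. Let $\lambda$ have weight $1$ on $\ell_3$ and $0$ on
$\ell_1,\ell_2$. Its weights on that vector space and on $\fn$ are
nonnegative. Its weights on
$\ell_1^{k-i}\ell_2^i\otimes E\otimes\delta^{-m}$ are negative. Lemma
\ref{weight}(1) finishes the proof.
\end{proof}

\begin{lemma}\label{ncr}
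For $0\le k,l\le m$, restriction to $Z-D$ is an isomorphism
$$\RHom(N_k,N_l)\cong
\big(\Hom(\Sym^{2k}\cc^2,\Sym^{2l}\cc^2)\otimes\cc[\fsl^{\,g}]\big)^{PGL_2}.$$
\end{lemma}

\begin{proof}
The right side is the direct limit of the groups $\RHom(N_k,N_l(nD))$. For
$n\ge1$, the cone of $N_l((n-1)D)\to N_l(nD)$ is
$Rj_*j^*(N_l\otimes\delta^{-n})$, by \eqref{rational}. By \eqref{terms},
the weights of the terms of $N_l\otimes\delta^{-n}$ have all entries at
most $m-n$. Lemma \ref{orth} shows that every transition map of the limit
is an isomorphism.
\end{proof}

Put $N=N_0\oplus\dots\oplus N_m$.

\begin{proposition}\label{local}
List the sequences \eqref{block}, for $0\le c\le b<m$, in increasing order
of $(b,c)$, and append $N$. The resulting sequence generates $\cK$, and
there are no nonzero morphisms, in any degree, from a later object to an
earlier one.
\end{proposition}

\begin{proof}
All the objects lie in $\cK$, by Lemma \ref{koszul}, \eqref{triangle} and
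\eqref{terms}. The vanishing follows from Lemmas \ref{second}(1),
\ref{third} and \ref{orth}.

By Lemma \ref{third}, the sequence generates all $P_\mu$. By
\eqref{triangle} and induction on $b-c$, it generates all $E_\mu$ with
$\mu\in\Omega'$. We now obtain the $\Sigma^\mu W$, $\mu\in\Omega$, by
descending induction on $w(\mu)$. For a given value of $w$, Lemma
\ref{koszul} first yields those with $\mu\in\Omega'$. At most one weight
is left, namely $(m,m,m-k)$ with $2m-k=w$. It is obtained from $N_k$,
since the other weight in \eqref{terms} lies in $\Omega'$ and has the same
value of $w$.
\end{proof}


\section{The decomposition and its consequences}

\subsection{Proof of Theorem \ref{main}}
The objects $F_{a,b,c}$, $T_{b,c}$ and $N$ are built from the pair $(W,q)$
alone, so they are defined on $S$. We write $\nu:\tilde D\to S$ for the
variety of flags of ideals which replaces $\tilde Z$.

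By Proposition \ref{model} and Theorem \ref{tilt}, the complexes $\cH$
between these objects are given in each chart by the groups $\RHom$
computed in section 5. By Proposition \ref{local}, the objects are
semiorthogonal over $M$ and generate $D^b(S)$ locally on $M$. Lemmas
\ref{second}, \ref{third} and \ref{ncr} show that their endomorphism
complexes are concentrated in degree $0$. So Lemma \ref{glue} gives a
semiorthogonal decomposition of $D^b(S)$ with one component for each
object. It remains to identify the sheaves of endomorphism algebras.

\smallskip\noindent\emph{The object $N$.}
Over $M^s$ we have $W=\cA_1$ as bundles of Lie algebras, and hence
$N_k\cong\cA_k$. The complement of $M^s$ in $\cM$ has codimension
$g-1\ge2$. So $p_*\cHom(\cA_k,\cA_l)$ is the direct image of its
restriction to $M^s$. By Lemma \ref{ncr}, the same is true of
$\cH(N_k,N_l)$. Therefore
$$\cH(N,N)\cong p_*\mathcal{E}nd(\cA_0\oplus\dots\oplus\cA_m)$$
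as sheaves of algebras, and $\Loc(N)\simeq\bB_m$. By Lemma \ref{larger},
this category decomposes into $\bB$ and
$m-\lfloor (m+1)/2\rfloor=\lfloor m/2\rfloor$ copies of $D^b(J)$.

\smallskip\noindent\emph{The objects $T_{b,c}$.}
We claim that
\begin{equation}\label{stein}
\pi_*\nu_*\cO_{\tilde D}\cong\iota_*\cO_J .
\end{equation}
By \eqref{double}, the object $R\nu_*\cO=E_{(0,0,0)}\oplus E_{(1,0,0)}$
lies in $\cK$. By Theorem \ref{tilt} and Lemma \ref{weight}, the left side
of \eqref{stein} is therefore given in a chart by
$\cc[t,u]_0=\cc[tu_1,\dots,tu_g]$. The right side is given by the
coordinate ring of the space of $g$-tuples of diagonal matrices in $\fsl$.

Both sides receive a natural map from $p_*\cA_1$. On the left, a local
section $\sigma$ goes to the eigenvalue of $\ad\sigma$ on $U_1$. On the
right, it goes to the eigenvalue of $\ad\sigma$ on the positive root
space, regarded as a function on the fixed locus $J\subset R$. On both
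sides the $\phi_i$ go to coordinates $v_i$, and the $[\phi_i,\phi_j]$ go
to zero. The invariants $\kappa(\phi_i,\phi_j)$ become $2v_iv_j$, and the
cubic invariants vanish. So in each chart there is a unique isomorphism
of $\cO_M$-algebras compatible with the maps from $p_*\cA_1$. These
isomorphisms glue, which proves \eqref{stein}. The involution
$t\mapsto-t$ corresponds to $L\mapsto L^{-1}$.

For $b>c$, Lemma \ref{second}(2) now says that multiplication is an
isomorphism $\iota_*\cO_J\cong\cH(T_{b,c},T_{b,c})$. Hence
$\Loc(T_{b,c})\simeq D^b(J)$. This gives $\binom m2$ further copies of
$D^b(J)$, and $\binom m2+\lfloor m/2\rfloor=\lfloor m^2/2\rfloor$.

For $b=c$, the line bundle defining $T_{b,b}$ is pulled back along $r$. So
the involution of the algebra $Rr_*\cO$ also acts on $T_{b,b}$, and we get
a homomorphism
\begin{equation}\label{skew}
\iota_*\cO_J\rtimes\zz/2\to\cH(T_{b,b},T_{b,b}).
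\end{equation}
In a chart, put $A=\cc[t^2,u]$. By \eqref{top} and Lemma \ref{second}(2),
the target is a $2\times2$ matrix algebra with diagonal entries $A_0$ and
off-diagonal entries $A_1$ and $A_{-1}=t^2A_1$. The two idempotents of
$\cc[\zz/2]$ decompose the source in the same way. Its diagonal entries
are the even part $A_0$ of $\cc[t,u]_0$, and its off-diagonal entries are
the odd part $tA_1$. For $f\in A_1$, the element $tf$ acts on
\eqref{double} by the off-diagonal matrix with entries $f$ and $t^2f$.
Hence \eqref{skew} is an isomorphism. So
$\Loc(T_{b,b})\simeq D^b([J/\pm1])$ for each of the $m$ values of $b$.

\smallskip\noindent\emph{The objects $F_{a,b,c}$.}
These are supported on the image of the locus $t=0$, which lies over
$J[2]$. By Lemma \ref{third}, $\cH(F_{a,b,c},F_{a,b,c})$ is the structure
sheaf of the reduced set $J[2]$. So each $F_{a,b,c}$ is a direct sum of
$2^{2g}$ mutually orthogonal exceptional objects. The number of indices
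$(a,b,c)$ is
$$\sum_{b=0}^{m-1}b(m-b)+\sum_{b=0}^{m-1}(m-1-b)
=\binom{m+1}{3}+\binom m2=\frac{(g-2)(g-3)(g+2)}{6}.$$
This proves Theorem \ref{main}. \qed

\begin{remark}
Twist the decomposition by $\delta^{-m}$. The embedding
$\bB\to D^b(S)$ is linear over $M$, and it then sends $\cO_\cM$ to
$\cO_S$. So $\pi^*:\Perf(M)\to D^b(S)$ factors through it. For even $g$
the resolution $\bB$ is strongly crepant \cite{ST}, and we obtain for $S$
the embedding predicted in \cite{Ku}.
\end{remark}

\subsection{The three desingularizations}
Put $e=(g-2)(g-3)(g+2)/6$.

\begin{corollary}\label{full}
Each of $D^b(S)$, $D^b(S_{NR})$ and $D^b(S_K)$ has a semiorthogonal
decomposition consisting of
\begin{enumerate}
\item four copies of $D^b(X^{(2k)})$ for each $k$ with $0\le2k<g-1$, and
two copies of $D^b(X^{(g-1)})$ if $g$ is odd;
\item $g-2$ copies of $D^b([J/\pm1])$, and $\lfloor(g-2)^2/2\rfloor$
copies of $D^b(J)$;
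\item $2^{2g}n$ further exceptional objects, where $n$ is respectively
$$e,\qquad e+5\binom g3,\qquad e+5\binom g3+2(g-1)\binom g2 .$$
\end{enumerate}
\end{corollary}

\begin{proof}
For $S$, combine Theorems \ref{main} and \ref{st}. By
\cite[Propositions 5.1, 5.5 and Theorem 5.6]{KL}, the variety $S_K$ is
obtained from $S$ by two blow-ups. The first center consists of $2^{2g}$
copies of $Gr(3,g)$ and has codimension 6. The second consists of $2^{2g}$
copies of the projectivization of a vector bundle of rank $g-1$ over
$Gr(2,g)$, and has codimension 3. The intermediate variety is $S_{NR}$ by
\cite{CCK}. Now apply Orlov's formulas for blow-ups and projective bundles
\cite{Or}, together with Kapranov's exceptional collections \cite{Ka}.
\end{proof}

\begin{remark}
Euler characteristics give an independent check of the multiplicities.
The symmetric powers in Corollary \ref{full} contribute $2^{2g-2}$, and
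each Kummer orbifold contributes $3\cdot2^{2g-1}$. Hence
$$\chi(S)=2^{2g}\Big(\frac14+\frac32(g-2)+e\Big).$$
On the other hand, by \cite[\S2, \S6.2]{KL}, the three strata of $M$ have
Euler characteristics $-2^{2g-2}$, $-2^{2g-1}$ and $2^{2g}$. The fibers of
$\pi$ over them have Euler characteristics $1$, $(g-1)^2$ and
$\binom g2+\binom g3$. Summing over the strata gives the same number.
\end{remark}

\subsection{Curves of genus three}
When $g=3$, the components (3) and (4) of Theorem \ref{main} are absent.

\begin{corollary}
Let $X$ be a smooth plane quartic. Then $S$ is a Fano sixfold, and
$$D^b(S)=\langle D^b([J/\pm1]),\,\bB\rangle,$$
where $\bB$ decomposes into two copies of $D^b(X^{(2)})$ and four
exceptional objects.
\end{corollary}

\begin{proof}
Only the ampleness of $-K_S$ needs proof. By \cite{NR2}, $M$ is a quartic
hypersurface in $\pp^7$. Let $\Theta$ be the pull-back of the hyperplane
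class. The divisor $D$ has discrepancy $g-2=1$
\cite[Proposition 5.3]{KL}, so $-K_S=4\Theta-D$.

The variety $M_\loc$ is the hypersurface on which $v^2$ equals a nonzero
constant times $\det(\kappa(\phi_i,\phi_j))$, where
$v=\kappa([\phi_1,\phi_2],\phi_3)$. Its Jacobian ideal is generated by $v$
and by the $2\times2$ minors of the matrix $(\kappa(\phi_i,\phi_j))$. The
form $\kappa$ is a constant multiple of the adjugate of $q$. So, up to
constants, these generators pull back to
$$\det q\cdot\phi_1\wedge\phi_2\wedge\phi_3,\qquad
\det q\cdot[\phi_i,\phi_j]\wedge\phi_k\wedge\phi_l ,$$
which generate $\cO(-D)$ on $S_\loc$. The Jacobian ideal of $M$ is
generated by cubics. Hence $3\Theta-D$ is globally generated. It is also
$\pi$-ample, and so its sum with $\Theta$ is ample.
\end{proof}


\end{document}
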